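# A short proof of the correspondence principle for skewers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tabachnikov's correspondence principle turns configuration theorems of the projective plane into theorems about common perpendiculars of lines in elliptic, Euclidean and hyperbolic 3-space. We prove it in the three geometries at once, by substituting Plücker vectors into a polynomial identity. The proof makes explicit a non-degeneracy hypothesis without which the Euclidean and hyperbolic statements are false. We also give a short proof of Schwartz's skewer Pappus theorem, originally proved by computer.

## 1. Background and contribution

A *skewer* of two lines in space is a line meeting both at right angles. The correspondence principle [T, Theorem 5] says that a plane configuration theorem stays true under the following translation. Points and lines become lines in space. Incidence becomes meeting at a right angle. Joins and intersections become skewers. A point and its polar become the same line.

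**Known proofs.** Tabachnikov gives two. The elliptic proof uses the splitting $G(2,4)=S^2\times S^2$, a formula for principal angles, and Schubert calculus. The hyperbolic proof uses Morley's and Arnold's results on binary quadratic forms, followed by complexification. Each reaches the other two geometries by appealing to analytic continuation and a limit.

There is also a classical description of lines by vectors over the double, dual or complex numbers, due to Clifford, Kotelnikov and Study [K, St]. Its Euclidean case is the "transference principle" of kinematics [Se, Mi]. That case is sketched for skewers in [T, §2.6] and developed by Hand and Izosimov [HI, §3.5].

This description alone does not prove the principle, because incidence theorems need not survive a change of scalars. Pylyavskyy and Skopenkov [PS, Proposition 4.2] give one that holds over $\mathbb R$ but not over $\mathbb C$; see also [T, §5]. Kühne and Larson [KL] give one that holds over all fields but fails over a ring with nilpotents.

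**What is new.** We use the classical vectors and claim no credit for them. The contributions are these.

1. One proof covers all three geometries (§§3–4). The line element is the square of a Plücker vector, up to a positive factor, and this gives the dictionary between lines and vectors. A standard algebraic argument then turns the plane theorem into an identity, into which we substitute. No angle formulas, Schubert calculus, binary forms, continuation between geometries or limits are needed.
2. We state a regularity hypothesis on the initial data that is absent from [T]. It is automatic for figures drawn step by step. In §6 we show that the Euclidean and hyperbolic statements are false if it is omitted.
3. We prove Schwartz's theorem [T, Theorem 2] in a few lines (§7). Its proof in [T] is a Mathematica computation, and I know of no earlier proof by hand.

## 2. The theorem

We follow [T, §2.1], giving a point and its polar the same label. A *statement* consists of:

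- initial labels $1,\dots,n$, with prescribed incidences between some of them;
- steps, each producing a new label from two earlier ones;
- conclusions, each saying that two labels are incident or that they coincide.

A *configuration* is a choice of initial objects satisfying the prescribed incidences. The statement is *defined* at a configuration if every step has a unique result. It *holds* there if, in addition, its conclusions are true.

As in [T], a statement is a *configuration theorem* if it holds on a nonempty Zariski open set of configurations. Also as in [T, §2.3], a line of elliptic space is identified with its dual line, given by the orthogonal complement in $\mathbb R^4$.

**Plane coordinates.** Dot and cross products are always bilinear. Up to sign, the symmetric form defining a polarity is the dot product on one of the real vector spaces
$$V=\mathbb R^3\quad\text{(spherical)},\qquad V=i\mathbb R\times i\mathbb R\times\mathbb R\subset\mathbb C^3\quad\text{(indefinite)}.$$
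Both are closed under the cross product. If the statement involves no polarity, we use the spherical one.

Represent each line by its pole. Then incidence is $x\cdot y=0$, and both join and intersection are $x\times y$. So a statement is encoded by integer polynomials in vector variables $x=(x_1,\dots,x_n)$:

- the *hypotheses* $e=x_i\cdot x_j$, one for each prescribed incidence;
- the *objects* $w_i=x_i$ for $i\le n$, and $w_k=w_i\times w_j$ for each step;
- the *conclusions* $f$, each of which is $w_k\cdot w_l$ or a coordinate of $w_k\times w_l$.

Let $X\subset (V\setminus0)^n$ be the set where all $e$ vanish. Call $x^0\in X$ *regular* if $X$ is a smooth submanifold near $x^0$, with tangent space at $x^0$ cut out by the differentials $de$. This holds, for example, if those differentials are independent.

**Theorem 1 (correspondence principle).** *Suppose that a statement holds in the plane on a nonempty Zariski open set $U\subset X$.*

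**(a)** *Let the polarity be spherical or absent. Then the statement is a configuration theorem for lines in elliptic space. If $U$ contains a regular configuration $x^0$, it is also one in Euclidean and hyperbolic space.*

**(b)** *Let the polarity be indefinite, and let $x^0\in U$ be regular. The statement is a configuration theorem in all three spaces if some irreducible component of the complex zero set of the hypotheses contains both $x^0$ and a regular spherical configuration. In hyperbolic space it suffices instead that no object $w_k(x^0)$ is incident with its own polar.*

The conditions in (b) make precise the step in [T] where the figure is "realized" in the elliptic or hyperbolic plane. Some condition is needed, since a point on its own polar would translate into a line perpendicular to itself.

For the usual theorems, all side conditions disappear. Call a statement *sequential* if no initial label is prescribed to be incident with itself, and the initial labels can be ordered so that each is incident with at most two earlier ones. A label incident with two earlier ones is then counted as a step. Pappus, Desargues and the theorem on altitudes, which give Theorems 1, 3 and 4 of [T], are sequential.

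**Theorem 2.** *A sequential plane configuration theorem, with any polarity, is a configuration theorem in all three spaces. Moreover, it holds at every line configuration where it is defined.*

## 3. Lines as vectors

Let $\kappa\in\{1,0,-1\}$ be the curvature, and put
$$A=\mathbb R[\varepsilon]/(\varepsilon^2-\kappa).$$
Thus $A$ is $\mathbb R\times\mathbb R$, the dual numbers, or $\mathbb C$. The element $a+\varepsilon b$ is a unit exactly when $a^2-\kappa b^2\ne0$.

For $P=(p_0,p)$ and $Q=(q_0,q)$ in $\mathbb R\times\mathbb R^3$, put
$$N(P)=p_0^2+\kappa|p|^2,\qquad [P,Q]=(p_0q-q_0p)+\varepsilon\,p\times q\in A^3 .$$
The six real coordinates of $[P,Q]$ are the Plücker coordinates of the projective line $PQ$. Recall that they determine the line, and that a nonzero $u+\varepsilon v$ is a Plücker vector exactly when $u\cdot v=0$.

We use the projective model $M=\{N>0\}\subset\mathbb{RP}^3$ of the space of curvature $\kappa$. Its lines are the projective lines that meet $M$. Its metric in the chart $p_0=1$ is Beltrami's
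$$\frac{|dp|^2+\kappa|p\times dp|^2}{(1+\kappa|p|^2)^2}.$$
In homogeneous form, this says
$$ds^2=\frac{[P,dP]\cdot[P,dP]}{N(P)^2}.\tag{1}$$
Two identities follow by direct expansion, the first along the top row of the determinant:
$$\text{the $\varepsilon$-coefficient of }[P,Q]\cdot[P',Q']\text{ is }\det(P,Q,P',Q'),\tag{2}$$
$$[P,R]\cdot[P,R]=N(P)\,|r|^2\quad\text{if }R=(0,r)\text{ and }r\cdot p=0.\tag{3}$$

**Lemma 1.** *A projective line with Plücker vector $w$ meets $M$ if and only if $w\cdot w>0$. Two lines of $M$ meet at a right angle if and only if $w\cdot w'=0$.*

*Proof.* If the line meets $M$, then $w\cdot w>0$ by (1). Conversely, every projective line is spanned by some $P,R$ as in (3), so $w\cdot w>0$ gives $P\in M$.

If two lines pass through a point of $M$, then by (1) the number $w\cdot w'$ is a positive multiple of the inner product of their tangent vectors there. It remains to show that $w\cdot w'=0$ forces a common point in $M$.

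By (2), the lines share a point $P\in\mathbb{RP}^3$. They are distinct, so they span a 3-dimensional subspace of $\mathbb R^4$. This subspace contains a nonzero $R=(0,r)$ with $r\cdot p=0$, and such an $R$ is not a multiple of $P$. Hence $[P,R]=\alpha w+\beta w'$ with real $\alpha,\beta$ not both zero. By (3),
$$N(P)|r|^2=\alpha^2\,w\cdot w+\beta^2\,w'\cdot w'>0 .$$
So $P\in M$. ∎

Call $w\in A^3$ *good* if $w\cdot w$ is a unit. The identity
$$a\times(b\times c)=(a\cdot c)\,b-(a\cdot b)\,c\tag{4}$$
holds over $A$. Taking $a=c$ shows that if $c$ is good and $b\times c=0$, then $b\in Ac$.

**Lemma 2.** *The lines of $M$ correspond bijectively to good vectors up to unit factors. Lines $w,w'$ have a unique skewer if and only if $w\times w'$ is good, and then the skewer is $w\times w'$.*

*Proof.* Let $w=u+\varepsilon v$ be good. Then $w\cdot w$ is a square in $A$. This is clear in $\mathbb C$. For $\kappa=0$ its real part $|u|^2$ is positive, and for $\kappa=1$ its two components $|u\pm v|^2$ are positive.

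So we can rescale to get $w\cdot w=1$. Then $u\cdot v=0$, and $w$ is the Plücker vector of a line of $M$ by Lemma 1. The rescaling is unique up to a square root of $1$. These roots are $\pm1$, and also $\pm\varepsilon$ when $\kappa=1$. In that case $\varepsilon w=v+\varepsilon u$ is the Plücker vector of the dual line. This proves the first claim.

The vector $c=w\times w'$ is orthogonal to $w$ and $w'$. Any skewer $z$ satisfies $z\times c=0$ by (4), so $c=\lambda z$ for some $\lambda\in A$. If $c$ is good, it is a skewer and $\lambda$ is a unit, so it is the only skewer.

If $c$ is not good and a skewer $z$ exists, then $\lambda$ is not a unit, so $\mu\lambda=0$ for some $\mu\ne0$. For small real $t\neq0$, the vector $z+t\mu\,z\times w$ is good, is orthogonal to $w$ and $w'$, and is not a multiple of $z$. So the skewer is not unique. ∎

The two lemmas give the following, with no hypothesis on the statement.

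> **Dictionary.** A line configuration is a tuple $x$ of good vectors, taken up to units, with all $e(x)=0$. The statement is defined at $x$ exactly when all $w_k(x)$ are good. It holds exactly when, in addition, all $f(x)=0$.

These are the same polynomials as in the plane. Note that every nonzero real vector is good: it represents a line through the origin.

## 4. Proof of Theorem 1

The next lemma is standard real algebraic geometry. We include its proof.

**Lemma 3.** *Let $x^0\in X$ be regular, and let the real polynomial $f$ vanish on $X$ near $x^0$. Then there are real polynomials $h,g_e$ with*
$$h f=\sum_e g_e\,e,\qquad h(x^0)\neq0.\tag{5}$$

*Proof.* Choose a maximal set of hypotheses $e_1,\dots,e_r$ with independent differentials at $x^0$. Near $x^0$, their zero set is a manifold that contains $X$ and has the same dimension, so it equals $X$. Using $e_1,\dots,e_r$ as part of a local coordinate system, we can write $f=\sum\varphi_ie_i$ with smooth, possibly complex-valued, functions $\varphi_i$.

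Let $B$ be the quotient of $\mathbb C[x]$ by the ideal of the hypotheses, and put $y=x-x^0$. Replacing the $\varphi_i$ by Taylor polynomials shows that, in $B$, the element $f$ lies in every power of the ideal generated by the coordinates of $y$. So for each $k\ge1$ we have $f=F_k(y)$, with $F_k\in B[Y]$ homogeneous of degree $k$.

We finish as in Perdry's proof of Krull's intersection theorem [P]. By Hilbert's basis theorem, $F_k=\sum_{j<k}G_jF_j$ for some $k$, with $G_j$ homogeneous of degree $k-j>0$. Substituting $Y=y$ gives $hf=0$ in $B$, where $h=1-\sum G_j(y)$ and $h(x^0)=1$.

This is (5) with complex coefficients. Since $f$ and the $e$ are real, we may replace all coefficients by their real parts, or all by their imaginary parts. One of these choices keeps $h(x^0)\ne0$. ∎

*Proof of Theorem 1.* Let $x^0\in U$ be regular, and apply Lemma 3 to each conclusion $f$. Multiplying the resulting polynomials $h$, we may use the same $h$ for all of them.

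In any of the three spaces, let $\Omega$ be the set of line configurations where the statement is defined and $h(x)$ is a unit for some choice of representing vectors. This set is Zariski open, since being a unit is the non-vanishing of a real polynomial. On $\Omega$, substitution into (5) gives $h(x)f(x)=0$, hence $f(x)=0$. So the statement holds on $\Omega$. It remains to see that $\Omega$ is nonempty.

(a) Here $x^0$ consists of real vectors. Read as a configuration of lines through the origin, it lies in $\Omega$.

In elliptic space regularity is not needed. There $A=\mathbb R\times\mathbb R$, so a line configuration is a pair of plane configurations, and the statement holds on $U\times U$.

(b) Let $Z$ be the given component and $x^1\in Z$ the regular spherical configuration. Let $g$ be the product of $h$ and, for each $k$, one coordinate of $w_k$ that is nonzero at $x^0$. Any spherical configuration with $g\ne0$ lies in $\Omega$. If there were none, Lemma 3 at $x^1$ would give $h'$ with $h'(x^1)\ne0$ and $h'g=0$ on $Z$. Since $g(x^0)\ne0$, this contradicts the irreducibility of $Z$.

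Finally, in hyperbolic space $A=\mathbb C$. If no $w_k(x^0)$ is incident with its own polar, these vectors are all good, so $x^0\in\Omega$. ∎

## 5. Proof of Theorem 2

In the sequential case even Lemma 3 is unnecessary. Introduce vector parameters $t_i$, and put
$$x_i=t_i,\qquad x_i=x_j\times t_i,\qquad\text{or}\qquad x_i=x_j\times x_k,$$
according as label $i$ is incident with no earlier label, with $j$ only, or with $j$ and $k$. Then $x(t)$ satisfies the hypotheses identically.

Up to rescaling, every configuration where the statement is defined has the form $x(t)$. In the plane this holds because $x_j\times V=x_j^\perp$. In space, take $t_i=(x_i\times x_j)/(x_j\cdot x_j)$ in the middle case and use (4).

Each polynomial $f(x(t))$ therefore vanishes on a nonempty open subset of $V^n$. So it is the zero polynomial, and it vanishes over $A$ too. By the dictionary, the statement holds in space wherever it is defined.

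No $w_k(x(t))$ is identically zero, so all are nonzero, hence good, at some real $t$. Thus the Zariski open set where the statement is defined is nonempty. ∎

## 6. Regularity cannot be omitted

**Proposition.** *There is a plane configuration theorem, without polarity, whose translation holds on no nonempty open set of line configurations in Euclidean or hyperbolic space.*

*Proof.* We encode "$s^2+t^2=0$ implies $s=0$" by von Staudt's ruler arithmetic.

Take points $O,E,H,K$, and points $S,T$ on the line $OE$. As steps, construct
$$(a\times b)\times(a\times c)=\det(a,b,c)\,a$$
for each triple from $\{O,E,H,K\}$, and for $(S,H,K)$ and $(T,H,K)$. Wherever these steps are defined, over $\mathbb R$ or $A$, the determinants are units.

We can then change coordinates linearly on points, and dually on lines, so that $O=(0,0)$, $E=(1,1)$, and $H,K$ are the horizontal and vertical points at infinity. In these affine coordinates $S=(s,s)$ and $T=(t,t)$.

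From points $(a,a)$ and $(c,c)$, a ruler construction gives $(a^2+c,a^2+c)$:

1. Obtain $(1,a)$ and $(0,c)$ using horizontal and vertical lines.
2. Join $O$ to $(1,a)$, intersect with $HK$, and join the result to $(0,c)$. This gives the line $y=ax+c$.
3. Intersect this line with the vertical $x=a$, and move horizontally to $OE$.

Each cross product here has a coordinate $\pm1$. So each new object is determined by its two defining incidences, over $A$ as well as over $\mathbb R$.

Two applications give $W=(s^2+t^2,s^2+t^2)$. Declare all points and lines of these ruler constructions, and the line $OH$, to be initial data with their defining incidences. Add the incidence $W\in OH$, which says $s^2+t^2=0$. The conclusion is $S\in OH$, which says $s=0$.

In the real plane the statement holds wherever it is defined, and this is a nonempty Zariski open set.

Now take a line configuration where it holds, so that $s=0$ and $t^2=0$. Let $\delta\ne0$ be small and real. In Euclidean space, replace $(s,t)$ by $(\delta\varepsilon,t)$. In hyperbolic space $t=0$, and we replace $(s,t)$ by $(\delta,i\delta)$. All vectors remain good and all hypotheses remain true, but the conclusion fails. ∎

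For irregular data the dictionary still says exactly what is required: the plane statement must hold over the dual numbers or over $\mathbb C$, respectively.

## 7. Schwartz's skewer Pappus theorem

**Theorem 3.** *In any of the three spaces, let $P_1,P_2,P_3$ and $Q_1,Q_2,Q_3$ be triples of distinct points on two non-coplanar lines. Suppose that for each $i<j$ the lines $P_iQ_j$ and $P_jQ_i$ have a unique skewer. Then one line meets all three skewers at right angles.*

*Proof.* Scale the homogeneous coordinates so that $P_1+P_2+P_3=0$ and $Q_1+Q_2+Q_3=0$. The array $w_{ij}=[P_i,Q_j]$ then has zero row and column sums. Comparing the sum of row $i$ with that of column $i$ gives
$$w_{12}-w_{21}=w_{23}-w_{32}=w_{31}-w_{13}=:d .$$
So $d$ is orthogonal to all three skewers $w_{ij}\times w_{ji}$. It is the required line, provided it is good.

For $\kappa=0$ or $1$, the vector $d\times w_{21}=w_{12}\times w_{21}$ is good. Hence $d$ has nonzero real part when $\kappa=0$, and two nonzero components when $\kappa=1$. In both cases $d$ is good. For $\kappa=-1$, formula (2) shows that $d\cdot d$ has imaginary part $-2\det(P_1,Q_2,P_2,Q_1)$. This is nonzero because the two lines are not coplanar. ∎
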